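\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}

\begin{document}
\title[No odd clique minor and no complete bipartite subgraph]{Coloring graphs with no odd clique minor and no complete bipartite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Gerards and Seymour that graphs with no odd $K_r$ minor are $(r-1)$-colorable is false in general. We study it for graphs that also have no $K_{s,t}$ subgraph. First, we show that for fixed $2\le s\le t$ these graphs are colorable with $O\bigl((r\sqrt{\log r})^{1-1/(2s-1)}\bigr)$ colors, so the conjecture holds for them when $r$ is large. It also holds, for every $r$, for graphs whose girth exceeds an absolute constant. Second, we show that $2s-1$ colors suffice for bounded defect, that $2s$ colors suffice for bounded clustering, and that both numbers are optimal when $r$ and $t$ are large. This closes the gap between the bounds $s+2$ and $2s+1$ of Liu and Wood for clustered coloring.
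\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
All graphs are finite, without loops or parallel edges. Hadwiger conjectured that excluding a $K_r$ minor makes a graph $(r-1)$-colorable. Gerards and Seymour proposed a version with parity conditions.

\begin{CON}[Gerards and Seymour, see {\cite[Section 6.5]{JT}}]\label{con}
For $r\ge2$, a graph with no odd $K_r$ minor is $(r-1)$-colorable.
\end{CON}

This is elementary for $r\le3$, and Catlin~\cite{Catlin} proved it for $r=4$. K\"uhn, Sauermann, Steiner, and Wigderson~\cite{KSSW} disproved it for large $r$, and a counterexample to Hadwiger's conjecture followed~\cite{OpenAI}. Both constructions have independence number at most two, and so they are very dense.

At the other extreme, K\"uhn and Osthus~\cite{KO1,KO2} proved Hadwiger's conjecture for graphs of large girth, and for graphs with no $K_{s,t}$ subgraph when $r$ is large in terms of $s$ and $t$. Does Conjecture~\ref{con} hold for the same graphs? Their proofs use only the average degree. This cannot work for odd minors, because there are bipartite graphs of arbitrarily large girth and minimum degree. Steiner's reduction of odd minors to minors~\cite{Steiner1} does not apply either, since it contracts edges and thereby creates short cycles. Together with the theorem of Norin and Steiner~\cite{NS}, it gives the bound $O(r)$ for all graphs. To our knowledge, no bound of smaller order was known even for girth at least five.

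We answer the question affirmatively.

\begin{THM}\label{thm:kst}
For integers $2\le s\le t$, there is $c$ such that for all $r\ge2$, every graph $G$ with no odd $K_r$ minor and no $K_{s,t}$ subgraph satisfies
\[\chi(G)\le c\bigl(r\sqrt{\log r}\bigr)^{1-1/(2s-1)}.\]
In particular, $G$ is $(r-1)$-colorable if $r$ is large enough in terms of $s$ and $t$.
\end{THM}

\begin{THM}\label{thm:girth}
There is an integer $g$ such that for all $r\ge2$, every graph of girth at least $g$ with no odd $K_r$ minor is $(r-1)$-colorable.
\end{THM}

Theorem~\ref{thm:kst} is an instance of a reduction that uses only subgraphs, and therefore applies to every class closed under taking subgraphs.

\begin{THM}\label{thm:transfer}
Let $r\ge2$ and $d\ge1$ be integers, and let $G$ be a graph with no odd $K_r$ minor. If every bipartite subgraph of $G$ with no $K_{54r}$ minor has average degree less than $d$, then $G$ is $4d$-colorable.
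\end{THM}

Our remaining theorems concern improper colorings of the same graphs. A coloring has \emph{defect} $d$ if each vertex has at most $d$ neighbors of its own color. It has \emph{clustering} $\eta$ if each monochromatic component has at most $\eta$ vertices. Here the number of colors can be bounded in terms of $s$ alone.

\begin{THM}[Liu and Wood~\cite{LW}]\label{thm:lwodd}
For all positive integers $r,s,t$, there is $\eta$ such that every graph with no odd $K_r$ minor and no $K_{s,t}$ subgraph is $(2s+1)$-colorable with clustering $\eta$.
\end{THM}

For ordinary minors, Liu and Wood proved that the right number is $s+2$. This leaves the answer for odd minors between $s+2$ and $2s+1$. We determine it for all $s\ge2$, together with the answer for defective coloring.

\begin{THM}\label{thm:defect}
For all positive integers $r,s,t$, there is $d$ such that every graph with no odd $K_r$ minor and no $K_{s,t}$ subgraph is $(2s-1)$-colorable with defect $d$.
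\end{THM}

\begin{THM}\label{thm:cluster}
For all positive integers $r,s,t$ with $s\ge2$, there is $\eta$ such that every graph with no odd $K_r$ minor and no $K_{s,t}$ subgraph is $2s$-colorable with clustering $\eta$.
\end{THM}

\begin{THM}\label{thm:lower}
Let $s\ge2$ and $d\ge1$ be integers. Among the graphs with no odd $K_{2s+2}$ minor and no $K_{s,2s+5}$ subgraph, there is one that is not $(2s-2)$-colorable with defect $d$, and there is one that is not $(2s-1)$-colorable with clustering $d$.
\end{THM}

Our upper bounds follow the strategy of Kang and Oum~\cite{KangOum}, which builds on work of Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV} and of Kawarabayashi and Mohar~\cite{KM}. Either the graph is sparse, or the deletion of a few vertices exposes a bipartite block, and the pieces are joined by extending precolorings across small separations. That argument spends one color on each precolored vertex, and there are $\Theta(r)$ of them. We remove this cost by controlling how many precolored neighbors a vertex has to avoid. The same structure, a bipartite graph with a few additional vertices, gives the lower bounds.

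Section~\ref{sec:previous} collects earlier results, and Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:structure} describes the structure of graphs with no odd clique minor. We prove the theorems on proper coloring in Section~\ref{sec:proper}. Section~\ref{sec:tower} introduces a construction that is needed for both the upper and the lower bounds on improper coloring, which are proved in Section~\ref{sec:improper}. Section~\ref{sec:remarks} contains some remarks.

\section{Previous results on coloring and forbidden subgraphs}\label{sec:previous}
Large average degree forces a clique minor, and a forbidden bipartite subgraph makes that minor larger.

\begin{THM}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:kt}
There is $c_0$ such that for $m\ge2$, every graph of average degree at least $c_0m\sqrt{\log m}$ has a $K_m$ minor.
\end{THM}

\begin{THM}[Krivelevich and Sudakov~\cite{KS}]\label{thm:ks}
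For $2\le s\le t$, there is $c>0$ such that every graph of average degree $\delta$ with no $K_{s,t}$ subgraph has a minor of average degree at least $c\,\delta^{(2s-1)/(2s-2)}$.
\end{THM}

\begin{THM}[Thomassen~\cite{Thomassen}]\label{thm:thomassen}
For every $m$, each graph of minimum degree at least $3$ and sufficiently large girth has a $K_m$ minor.
\end{THM}

Thus Theorem~\ref{thm:kst} gives, for odd minors, the same order of magnitude that Theorems~\ref{thm:kt} and~\ref{thm:ks} give for minors.

For improper coloring of graphs with no odd $K_r$ minor, Kang and Oum~\cite{KangOum} used $6r-9$ colors with bounded defect and $10r-13$ colors with bounded clustering. Steiner~\cite{Steiner2} reduced both numbers to $2r-2$. Hickingbotham, Kang, Oum, Steiner, and Wood~\cite{HKOSW} bounded the number of colors in terms of the tree-depth of the excluded odd minor. The case $s=1$ of Theorem~\ref{thm:lwodd} is due to Liu and Oum~\cite{LO}, and three colors are necessary there. We use the following two results on ordinary minors.

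\begin{THM}[Ossona de Mendez, Oum, and Wood~\cite{OOW}]\label{thm:oow}
For all positive integers $m,s,t$, there is $d$ such that every graph with no $K_m$ minor and no $K_{s,t}$ subgraph can be colored with defect $d$ from any lists of size at least $s$.
\end{THM}

\begin{THM}[Liu and Wood~\cite{LW}]\label{thm:lw}
For all positive integers $m,s,t$, there is $\eta$ such that every graph with no $K_m$ minor and no $K_{s,t}$ subgraph is $(s+2)$-colorable with clustering $\eta$.
\end{THM}

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. For $Y\subseteq V(G)$, let $e(Y)$ be the number of edges of $G[Y]$, and let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$. Statements about the average degree of subgraphs refer to nonempty subgraphs.

\subsection*{Coloring}
A coloring need not be proper unless we say so, but ``$q$-colorable'' without qualification refers to a proper coloring. A graph is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$. Such a graph can be properly colored from any lists of size $d+1$. A coloring with clustering $\eta$ has defect $\eta-1$.

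\subsection*{Separations and tree-decompositions}
A \emph{separation} of $G$ is a pair $(A,B)$ of sets with union $V(G)$ such that no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$. In a tree-decomposition with bags $B_x$, the \emph{adhesion sets} at a node $x$ are the sets $B_x\cap B_y$ for the neighbors $y$ of $x$. The \emph{torso} at $x$ is obtained from $G[B_x]$ by making each of these sets a clique.

We use two standard facts. For every $Z\subseteq V(G)$, there is a node $x$ such that each component of $G-B_x$ contains at most $|Z|/2$ vertices of $Z$. For every family of disjoint connected subgraphs that are pairwise joined by an edge, some bag meets every member.

\subsection*{Odd minors}
A graph has an \emph{odd $K_r$ minor} if it contains disjoint trees $T_1,\dots,T_r$, each properly colored with the colors $1$ and $2$, such that every two of the trees are joined by a monochromatic edge. Any three of these trees, together with three such edges, contain an odd cycle that meets all three trees.

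\section{The structure of graphs with no odd clique minor}\label{sec:structure}
We begin with the local form of the dichotomy between sparse and bipartite pieces.

\begin{THM}[Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV}]\label{thm:block}
Let $n\ge12r$, and let $G$ be a graph with no odd $K_r$ minor. If some bipartite subgraph of $G$ has a $K_n$ minor, then there is $X\subseteq V(G)$ with $|X|\le8r$ such that $G-X$ has a bipartite block with at least $n-8r$ vertices.
\end{THM}

The block in question is the one that meets every branch set disjoint from $X$, which gives the bound on its size. Theorem~\ref{thm:block} suffices for proper coloring. For improper coloring we use its global form.

\begin{THM}[Demaine, Hajiaghayi, and Kawarabayashi~\cite{DHK}]\label{thm:dhk}
For every $r$, there is a positive integer $a$ such that every graph $G$ with no odd $K_r$ minor has a tree-decomposition in which all adhesion sets have size at most $a$, and each node $x$ satisfies one of the following.
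\begin{enumerate}[(a)]
\item The torso at $x$ has no $K_a$ minor.
\item There is $X\subseteq B_x$ with $|X|\le a$ such that $G[B_x\setminus X]$ is bipartite and every adhesion set at $x$ has at most one vertex outside $X$.
\end{enumerate}
\end{THM}

In~\cite{DHK}, the torsos in (a) are almost embeddable, and hence exclude a fixed clique minor~\cite{JW}. In (b), we have included in $X$ the adhesion set shared with the parent.

A \emph{rooted partition} of $G$ consists of a rooted tree and disjoint, possibly empty, sets $P_x$ indexed by its nodes, with union $V(G)$, satisfying the following condition. Let $D_x$ be the union of the sets $P_y$ over all descendants $y$ of $x$, including $x$, and let $Z_x=N(D_x)$. Then $Z_x$ lies in the union of the sets $P_y$ over the proper ancestors $y$ of $x$. In particular, $Z_y\subseteq Z_x\cup P_x$ for each child $y$ of $x$.

\begin{LEM}\label{lem:partition}
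For all positive integers $r,s,t,q$, there are integers $m,z,\ell$ such that every nonempty graph $G$ with no odd $K_r$ minor and no $K_{s,t}$ subgraph has a rooted partition with $|Z_x|\le z$ for all $x$, in which each node $x$ is assigned one of the following types.
\begin{itemize}
\item \emph{Sparse:} the graph obtained from $G[P_x]$ by making $Z_y\cap P_x$ a clique for each child $y$ has no $K_m$ minor.
\item \emph{Bipartite:} $G[P_x]$ is bipartite, and $|Z_y\cap P_x|\le1$ for each child $y$.
\item \emph{Barrier of index $i\in[q]$:} $|P_x|\le z$, and $P_x$ contains every vertex of $D_x$ with at least $s$ neighbors in $Z_x$.
\end{itemize}
Moreover, any $\ell$ consecutive nodes on a path directed away from the root include a barrier of each index.
\end{LEM}

\begin{proof}
Let $a$ be as in Theorem~\ref{thm:dhk}, and let $m=a+1$. We build the partition recursively, starting with $D=V(G)$. Given a nonempty set $D$ with $Z=N(D)$, we apply one of two operations. Each operation removes some vertices from $D$, and we then continue separately with each component of the rest.

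\emph{Operation I} creates a barrier. Its set consists of the vertices of $D$ with at least $s$ neighbors in $Z$, together with one arbitrary vertex of $D$. There is no $K_{s,t}$ subgraph, so this set has at most $1+t|Z|^s$ vertices.

\emph{Operation II} applies Theorem~\ref{thm:dhk} to $G'=G[D\cup Z]$. Choose a bag $B$ such that each component of $G'-B$ contains at most $|Z|/2$ vertices of $Z$, and remove $B\cap D$. Every component $C$ of $G[D\setminus B]$ lies in a component $K$ of $G'-B$. Its neighbors lie in $K\cap Z$ or in one fixed adhesion set of $B$. Hence
\[|N(C)|\le |Z|/2+a.\]
In case (a), we create a sparse node with the set $B\cap D$. In case (b), we create a sparse node with the set $X\cap D$, which has fewer than $m$ vertices. We give it a single bipartite child with the set $(B\cap D)\setminus X$.

Let $L=4a+1+t(4a)^s$. Along every branch, we alternate one use of Operation I with $L$ uses of Operation II, and we give the barriers the indices $1,\dots,q$ cyclically. The process ends because Operation I always removes a vertex.

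If $|Z|\le4a$ before Operation I, then $|Z|\le L$ after it. The next $L$ operations preserve this bound and end with $|Z|\le2a+L/2^L\le4a$. The intermediate bipartite nodes have $|Z_x|\le L+a$. So we may take $z=L+a$ and $\ell=q(2L+1)$.
\end{proof}

For a vertex $v\in P_x$, its \emph{upper neighbors} are its neighbors in $Z_x$. Every edge either lies within one set $P_x$ or joins a vertex to one of its upper neighbors. Suppose that $V(G)$ is linearly ordered. The \emph{guards} of $v$ are its first $s-1$ upper neighbors, or all of them if there are fewer. If $u$ is an upper neighbor of $v$ but not a guard of $v$, then we call $uv$ an \emph{unguarded edge from $u$}.

\begin{LEM}\label{lem:guards}
In Lemma~\ref{lem:partition}, one can order $V(G)$ so that $P_x$ precedes $P_y$ whenever $x$ is a proper ancestor of $y$, and there are at most $\Delta$ unguarded edges from each vertex, where $\Delta$ depends only on $r,s,t,q$.
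\end{LEM}

\begin{proof}
Call two vertices of $P_x$ \emph{related} if both belong to $Z_y$ for some child $y$ of $x$. The graph of related pairs has no $K_m$ minor if $x$ is sparse, no edges if $x$ is bipartite, and at most $z$ vertices if $x$ is a barrier. By Theorem~\ref{thm:kt}, it is $\kappa$-degenerate for some $\kappa=\kappa(m,z)$. Order each $P_x$ so that every vertex is related to at most $\kappa$ earlier vertices, and combine these orders with ancestors first.

Let $uv$ be an unguarded edge from $u\in P_x$, and let $y$ be the child of $x$ with $v\in D_y$. The vertex $v$ has $s-1$ guards, all earlier than $u$. They lie outside $D_y$, so they belong to $Z_y$, as does $u$. Each of them is therefore in $Z_x$ or is an earlier vertex related to $u$.

For a given $u$, there are thus at most $(z+\kappa)^{s-1}$ possible sets of guards. Each of these sets, together with $u$, has fewer than $t$ common neighbors. We may take $\Delta=t(z+\kappa)^{s-1}$.
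\end{proof}

\section{Proofs of Theorems~\ref{thm:kst}, \ref{thm:girth}, and~\ref{thm:transfer}}\label{sec:proper}
The next lemma is modeled on the precoloring lemma of Kang and Oum~\cite{KangOum}. We keep the precolored set closed under adding vertices with many neighbors in it. Closing a set can enlarge it, so we measure it by a potential that does not increase under this operation. A related weighting of precolorings was used by Gir\~ao and Narayanan~\cite{GN}.

\begin{LEM}\label{lem:precolor}
Let $r\ge2$ and $\theta\ge1$ be integers, and let $G_0$ be a graph with no odd $K_r$ minor that satisfies the following.
\begin{enumerate}[(i)]
\item Every subgraph with fewer than $54r$ vertices has average degree less than $\theta$.
\item Every subgraph that is not $\theta$-degenerate contains a bipartite subgraph with a $K_{54r}$ minor.
\end{enumerate}
Then $G_0$ is $2\theta$-colorable.
\end{LEM}

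\begin{proof}
Let $k=8r+1$, so that $6k<54r$. For $Y\subseteq V(G_0)$, let
\[\psi(Y)=\theta|Y|-e(Y).\]
A set $Y$ is \emph{closed} in an induced subgraph $G$ if every vertex of $G-Y$ has at most $\theta-1$ neighbors in $Y$. The lemma is the case $G=G_0$, $Z=\emptyset$ of the following claim.

\medskip\noindent\textbf{Claim.} \emph{Let $G$ be an induced subgraph of $G_0$, and let $Z$ be closed in $G$, with $|Z|<4k$ and $\psi(Z)\le2\theta k$. Then every proper coloring of $G[Z]$ with colors in $[2\theta]$ extends to a proper coloring of $G$ with colors in $[2\theta]$.}
\medskip

(1) \emph{Let $j\in\{2k,3k\}$. In any induced subgraph, every set $Y$ with $|Y|\le6k$ and $\psi(Y)\le\theta j$ is contained in a closed set $Y'$ with $|Y'|<2j$ and $\psi(Y')\le\theta j$.}

By (i), a nonempty set $W$ of at most $6k$ vertices has $\psi(W)>\theta|W|/2$. So if $\psi(W)\le\theta j$, then $|W|<2j$. Starting from $Y$, repeatedly add a vertex with at least $\theta$ neighbors in the current set. This does not increase $\psi$. After each addition the set has at most $2j\le6k$ vertices, and therefore fewer than $2j$. This proves (1).
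\medskip

Suppose that the claim fails, and choose a counterexample with $|V(G)|$ minimum.
\medskip

(2) \emph{Every separation $(A,B)$ of $G$ of order at most $k$ has $|A|<4k$ or $|B|<4k$.}

Suppose that $|A|,|B|\ge4k$. Let $S=A\cap B$, $Z_A=(Z\cap A)\cup S$, and $Z_B=(Z\cap B)\cup S$. No edge joins $A\setminus B$ to $B\setminus A$, so
\[\psi(Z_A)+\psi(Z_B)=\psi(Z\cup S)+\psi(S)\le\psi(Z)+2\theta|S|\le4\theta k.\]
By symmetry, assume that $\psi(Z_B)\le2\theta k$. By (1), the set $Z_B$ lies in a set $Z'$ that is closed in $G[B]$, with $|Z'|<4k$ and $\psi(Z')\le2\theta k$.

Since $Z'\ne B$, the graph $G[A\cup Z']$ is smaller than $G$. It contains $Z$ as a closed set, so the given coloring extends to it. Since $A\ne S$, the graph $G[B]$ is also smaller than $G$, so the resulting coloring of $Z'$ extends to $G[B]$. The two colorings agree on $(A\cup Z')\cap B=Z'$ and together give a proper coloring of $G$, a contradiction.
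\medskip

(3) \emph{There is $X\subseteq V(G)$ with $|X|\le8r$ such that $G-X$ has a bipartite block $U$ with at least $4k$ vertices.}

Every vertex outside $Z$ has at least $\theta+1$ colors that do not appear on its neighbors in $Z$. As the coloring does not extend, $G-Z$ is not $\theta$-degenerate. Now (3) follows from (ii) and Theorem~\ref{thm:block}, because $46r\ge4k$.
\medskip

(4) \emph{Every component $K$ of $G-X-V(U)$ has fewer than $4k$ vertices.}

Since $U$ is a block of $G-X$, at most one vertex of $U$ has a neighbor in $K$. Hence
\[\bigl(V(K)\cup N(V(K)),\ V(G)\setminus V(K)\bigr)\]
is a separation of $G$ of order at most $k$. Its second set contains $V(U)$, so (4) follows from (2) and (3).
\medskip

We have $|Z\cup X|\le5k$ and $\psi(Z\cup X)\le3\theta k$. By (1), there is a closed set $Y\supseteq Z\cup X$ with $|Y|<6k$. We now extend the coloring in three steps.

First, $G[Y\setminus Z]$ is $(\theta-1)$-degenerate by (i), and each of its vertices has at most $\theta-1$ neighbors in $Z$. So the coloring extends to $Y$.

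Next, color one side of $U-Y$ from $[\theta]$ and the other side from $[2\theta]\setminus[\theta]$. This is possible because each of these vertices has at most $\theta-1$ neighbors in $Y$.

Finally, let $K$ be a component as in (4). Each vertex of $K-Y$ has at most $\theta$ colored neighbors, namely at most $\theta-1$ in $Y$ and at most one in $U$. So it has at least $\theta$ available colors. By (4) and (i), the graph $K-Y$ is $(\theta-1)$-degenerate, and the coloring extends to it. We have colored all of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Every graph has a spanning bipartite subgraph with at least half of its edges. So if a subgraph of $G$ contains no bipartite subgraph with a $K_{54r}$ minor, then all of its subgraphs have average degree less than $2d$. This gives (i) and (ii) of Lemma~\ref{lem:precolor} with $\theta=2d$.
\end{proof}

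\begin{proof}[Proof of Theorem~\ref{thm:kst}]
Consider a subgraph of $G$ with average degree $\delta$ and no $K_{54r}$ minor. By Theorems~\ref{thm:kt} and~\ref{thm:ks}, we have $\delta^{(2s-1)/(2s-2)}=O(r\sqrt{\log r})$, where the implied constant depends only on $s$ and $t$. Apply Theorem~\ref{thm:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
By Theorem~\ref{thm:kst} with $s=t=2$, there is $r_0$ such that girth at least five suffices for all $r\ge r_0$. For $r\le4$, no assumption on the girth is needed~\cite{Catlin}. It remains to show that, for each of the finitely many remaining values of $r$, a graph of sufficiently large girth with no odd $K_r$ minor is $4$-colorable.

We apply Lemma~\ref{lem:precolor} with $\theta=2$. Condition (i) holds if the girth is at least $54r$. For (ii), let $m$ be large in terms of $r$. By Theorem~\ref{thm:thomassen}, if the girth is large enough, then every subgraph that is not $2$-degenerate has a $K_m$ minor.

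Take a spanning tree of each branch set and one edge between each two of these trees. Choose independently and uniformly one of the two proper $2$-colorings of each tree. For some choice, at least half of the edges between the trees are bichromatic. These edges and the trees form a bipartite subgraph with a minor of average degree at least $(m-1)/2$. By Theorem~\ref{thm:kt}, this subgraph has a $K_{54r}$ minor.
\end{proof}

\section{Towers}\label{sec:tower}
The construction in this section converts forbidden colors into edges. It elaborates the recursive construction used for the lower bounds in~\cite{EKKOS,OOW}.

A \emph{labeled graph} is a pair $(B,F)$, where $B$ is a graph and $F$ assigns a set of positive integers to each vertex. A coloring \emph{respects} $F$ if no vertex $v$ receives a color in $F(v)$. We call $(B,F)$ \emph{$(s,t)$-thin} if the following hold.
\begin{itemize}
\item Every vertex $v$ has $|F(v)|\le s-1$.
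\item For every nonempty $P\subseteq V(B)$ and every set $Q$ of integers with $|P|+|Q|=s$, fewer than $t$ vertices $v$ are adjacent to all of $P$ and satisfy $Q\subseteq F(v)$.
\end{itemize}

Let $(B_0,F_0),\dots,(B_q,F_q)$ be labeled graphs with $F_j(v)\subseteq[j]$ for all $j$ and $v$. Their \emph{tower of width $N$} consists of disjoint copies of the graphs $B_j$, where each copy of $B_j$ has \emph{level} $j$ and a sequence of $j$ \emph{roots}. Start with $N$ copies of $B_0$. For each $j<q$, each copy of $B_j$ with roots $(z_1,\dots,z_j)$, and each vertex $v$ of this copy, add $N$ copies of $B_{j+1}$ with roots $(z_1,\dots,z_j,v)$. Finally, in each copy of $B_j$, join every vertex $v$ to the roots $z_i$ with $i\in F_j(v)$.

\begin{LEM}\label{lem:tower}
The tower $W$ has the following properties.
\begin{enumerate}[(a)]
\item If every $(B_j,F_j)$ is $(s,t)$-thin, then $W$ has no $K_{s,s+t}$ subgraph.
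\item If no $B_j$ has a $K_m$ minor, then $W$ has no $K_{m+q}$ minor.
\item If every $B_j$ is bipartite, then $W$ has no odd $K_{q+3}$ minor.
\item Suppose that $W$ is colored with $q$ colors and defect $d$, where $N>qd$. Then, after renaming the colors, for some $j$ the coloring of some copy of $B_j$ uses only colors in $[j]$ and respects $F_j$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Let $P$ be a set of $s$ vertices, and let $w\in P$ have the largest level $j$ in $P$. Let $K$ be the copy containing $w$. Every vertex has at most $s-1$ neighbors of smaller level. So $P$ has no common neighbor of level greater than $j$, and at most $s-1$ of level less than $j$. A common neighbor of level $j$ lies in $K$, and if there is one, then every vertex of $P\setminus V(K)$ is a root of $K$. By thinness, there are fewer than $t$ of these common neighbors.

(b) For a copy $K$, let $R_K$ be its set of roots. The sets $V(K)\cup R_K$ are the bags of a tree-decomposition of $W$. The torso for $K$ becomes a subgraph of $K$ when we delete the at most $q$ vertices of $R_K$. So no torso has a $K_{m+q}$ minor, and neither does $W$.

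(c) Suppose that the trees $T_1,\dots,T_{q+3}$ form an odd $K_{q+3}$ minor. Some bag $V(K)\cup R_K$ meets all of them. Three of the trees avoid $R_K$, and hence meet $K$. They yield an odd cycle $C$ in $W-R_K$ that meets all three.

For $v\in V(K)$, let $W_v$ be the union of the copies having $v$ as a root. In $W-R_K$, the only possible neighbor of $V(W_v)$ is $v$, and all neighbors of $V(K)$ lie in the graphs $W_v$. Since $K$ is bipartite, $V(C)\subseteq V(W_v)\cup\{v\}$ for some $v$. Each of the three trees meets both $C$ and $K$, and so contains $v$. This is impossible.

(d) Suppose that $(z_1,\dots,z_j)$ is the root sequence of $N$ copies of $B_j$, and that $z_i$ has color $i$ for each $i\le j$. This holds for $j=0$. At most $jd<N$ of these copies have a monochromatic edge to a root, so the coloring of one of them respects $F_j$. If it uses only colors in $[j]$, we are done. Otherwise $j<q$, and this copy has a vertex $z_{j+1}$ of a new color, which we rename $j+1$. We repeat the argument with $j+1$.
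\end{proof}

As a first application, we add forbidden colors to Theorem~\ref{thm:lw}.

\begin{LEM}\label{lem:rooted}
For all positive integers $m,s,t$, there is $\eta$ with the following property. Let $(B,F)$ be an $(s,t)$-thin labeled graph such that $B$ has no $K_m$ minor and $F(v)\subseteq[s+2]$ for all $v$. Then $B$ has a coloring with colors in $[s+2]$ and clustering $\eta$ that respects $F$.
\end{LEM}

\begin{proof}
We may assume that $m\ge s+4$ and $t\ge s+6$. Let $q=s+2$, and let $\eta$ be given by Theorem~\ref{thm:lw} for graphs with no $K_{m+q}$ minor and no $K_{s,s+t}$ subgraph.

We recall the example from~\cite{LW} showing that $s+2$ colors are needed. By the Hex lemma~\cite{Gale}, a large triangulated grid is not $2$-colorable with clustering $\eta$. Starting from this grid, do the following $s-1$ times: take $\eta$ disjoint copies of the current graph and add a vertex adjacent to all their vertices. In a coloring with clustering $\eta$, the color of the new vertex is missing from one copy. So the resulting graph $\Gamma$ is not $(s+1)$-colorable with clustering $\eta$.

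The graph $\Gamma$ has no $K_{s+4}$ minor, since the grid is planar. Any $s$ vertices of $\Gamma$ include a grid vertex, which has degree at most $s+5$, or two nonadjacent added vertices, which have fewer than $s$ common neighbors. Thus $\Gamma$, with empty labels, is $(s,t)$-thin.

Form the tower of width $q\eta+1$ with $B_0=\dots=B_{q-1}=\Gamma$ and $(B_q,F_q)=(B,F)$. By Lemma~\ref{lem:tower}(a) and (b), it is $q$-colorable with clustering $\eta$. The copy given by Lemma~\ref{lem:tower}(d) cannot have level $j\le q-1$, because $\Gamma$ needs $q$ colors. So it is a copy of $B$, colored as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:defect}, \ref{thm:cluster}, and~\ref{thm:lower}}\label{sec:improper}
For both upper bounds, we use Lemmas~\ref{lem:partition} and~\ref{lem:guards}, with $q$ equal to the number of colors. We color the sets $P_x$ with ancestors first, and \emph{every vertex avoids the colors of its guards}. A monochromatic edge between different sets $P_x$ is then unguarded. All bounds below depend only on $r,s,t$.

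\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Each vertex has at most $z$ upper neighbors, and there are at most $\Delta$ unguarded edges from it. So it suffices to color each $G[P_x]$ with bounded defect. Every vertex has at least $(2s-1)-(s-1)=s$ available colors. If $x$ is sparse, we apply Theorem~\ref{thm:oow}. If $x$ is a barrier, any choice works, since $|P_x|\le z$.

Suppose that $x$ is bipartite. Split the colors into two sets of size $s-1$, one for each side of $G[P_x]$, and one further color $\gamma$. Give each vertex an available color from the set for its side if there is one, and give it $\gamma$ otherwise. In the latter case the vertex has $s-1$ guards, and none of them has color $\gamma$.

Both ends of a monochromatic edge of $G[P_x]$ have color $\gamma$, and hence have at least $s-1$ neighbors in $Z_x$. There is no $K_{s,t}$ subgraph, so each vertex of $P_x$ has at most $tz^{s-1}$ neighbors with this property. Thus the defect is bounded.
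\end{proof}

For clustering, we must prevent monochromatic paths from descending through many nodes, and from repeatedly leaving and reentering one set $P_x$. Barriers deal with the first problem, by avoiding each color in turn as in~\cite{LW}. Additional edges deal with the second, as in~\cite{LO}.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
For a node $x$, let $G_x$ be obtained from $G[P_x]$ by joining distinct vertices $u,u'$ whenever, for some child $y$, there are unguarded edges from both $u$ and $u'$ into $D_y$. Each vertex receives at most $\Delta z$ new edges. If $x$ is bipartite, there are no new edges. If $x$ is sparse, then $G_x$ has no $K_m$ minor.
\medskip

(1) \emph{We can choose the colors so that each $G_x$ has bounded clustering $\eta\ge1$, and no vertex in a barrier of index $i$ has color $i$.}

If $x$ is a barrier, then each vertex has to avoid at most $s$ of the $2s$ colors, and $|P_x|\le z$. If $x$ is bipartite, we color one side from $[s]$ and the other from $[2s]\setminus[s]$, which gives a proper coloring of $G_x$.

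Let $x$ be sparse, and let $F(v)$ be the set of colors in $[s+2]$ that appear on the guards of $v$. We claim that $(G_x,F)$ is $(s,s\Delta z+tz^s+1)$-thin. Let $P\subseteq P_x$ be nonempty, and let $|P|+|Q|=s$. At most $s\Delta z$ vertices are joined to $P$ by a new edge. Any other vertex $v$ that is adjacent to all of $P$ and has $Q\subseteq F(v)$ is a common neighbor in $G$ of $P$ and of $|Q|$ distinct vertices of $Z_x$. There are at most $tz^s$ of these, which proves the claim. Since $s+2\le2s$, Lemma~\ref{lem:rooted} gives the required coloring of $G_x$.
\medskip

(2) \emph{If $x$ is a barrier of index $i$, then no edge between $D_x$ and $Z_x$ has both ends colored $i$.}

Let $v\in D_x$ have color $i$. Then $v\notin P_x$, so $v$ has at most $s-1$ neighbors in $Z_x$. These precede all other upper neighbors of $v$, which lie in $D_x$. So they are guards of $v$, and none has color $i$.
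\medskip

Let $D_x^j$ be the union of the sets $P_y$ over the descendants $y$ of $x$ at distance less than $j$ from $x$. Let $a_0=0$ and $a_j=\eta(1+\Delta a_{j-1})$ for $j\ge1$.
\medskip

(3) \emph{If $K\subseteq D_x^j$ induces a connected monochromatic subgraph of $G$, then $|K|\le a_j$.}

We use induction on $j$, the case $j=0$ being trivial. Each component of $G[K\setminus P_x]$ lies in $D_y^{j-1}$ for some child $y$, and so has at most $a_{j-1}$ vertices. We may therefore assume that $K$ meets $P_x$.

The edges from such a component to $K\cap P_x$ are unguarded, so their ends in $P_x$ are pairwise adjacent in $G_x$. It follows that $K\cap P_x$ is connected in $G_x$, and $|K\cap P_x|\le\eta$ by (1). There are at most $\eta\Delta$ unguarded edges from $K\cap P_x$, and hence at most $\eta\Delta$ components of $G[K\setminus P_x]$. This proves (3).
\medskip

Now let $K$ be the vertex set of a monochromatic component, of color $i$. Let $x$ be the deepest node with $K\subseteq D_x$, so that $K$ meets $P_x$. If $K\not\subseteq D_x^\ell$, then $K$ meets $D_y$ for some barrier $y$ of index $i$ that is a proper descendant of $x$. Since $K$ is connected, this contradicts (2). So $|K|\le a_\ell$ by (3).
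\end{proof}

We turn to the lower bounds. They rest on a sparse random hypergraph.

\begin{LEM}\label{lem:random}
Let $k\ge2$ and $d\ge1$ be integers, let $\varepsilon>0$, and let $\mathcal R$ be a finite nonempty set. For all large $n$, there is a set $\mathcal E$ of pairs $(e,R)$, with $e$ a $k$-subset of $[n]$ and $R\in\mathcal R$, satisfying the following.
\begin{enumerate}[(a)]
\item Any two elements of $[n]$ are contained in $e$ for at most four pairs $(e,R)\in\mathcal E$.
\item For every $R\in\mathcal R$ and all disjoint sets $A_1,\dots,A_k\subseteq[n]$ of size at least $\varepsilon n$, there are more than $dn$ pairs $(e,R)\in\mathcal E$ such that $e$ meets every $A_i$.
\end{enumerate}
\end{LEM}

\begin{proof}
Include each pair independently with probability $n^{3/2-k}$. The expected number of pairs containing two given elements is at most $|\mathcal R|n^{-1/2}$. So (a) fails with probability at most $n^2(|\mathcal R|n^{-1/2})^5=o(1)$.

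For fixed $R,A_1,\dots,A_k$, the number counted in (b) is binomial with mean at least $\varepsilon^kn^{3/2}$. For large $n$, Chernoff's bound shows that it is at most $dn$ with probability at most $\exp(-\varepsilon^kn^{3/2}/8)$. There are at most $|\mathcal R|(k+1)^n$ choices, so (b) also fails with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q\in\{2s-2,2s-1\}$, and let $k=q-s+2\in\{s,s+1\}$. Let $\mathcal Q$ and $\mathcal R$ be the families of subsets of $[q]$ of sizes $s-1$ and $s-2$, respectively. Let $\varepsilon=1/(3qd|\mathcal Q|^2)$. Take $\mathcal E$ from Lemma~\ref{lem:random}, with $n$ divisible by $d|\mathcal Q|^2$.

We define a labeled graph $(B,F)$. Take two disjoint copies $A$ and $A'$ of $[n]$, and cover them with $n/d$ disjoint paths, each with $2d$ vertices alternating between $A$ and $A'$. Assign each \emph{type} $(Q,Q')\in\mathcal Q^2$ to exactly $n/(d|\mathcal Q|^2)$ of these paths. On a path of type $(Q,Q')$, the vertices in $A$ have label $Q$, and those in $A'$ have label $Q'$. For each $(e,R)\in\mathcal E$, add two \emph{test vertices} with label $R$, one adjacent to the copy of $e$ in $A$ and the other to the copy of $e$ in $A'$. The graph $B$ is bipartite.
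\medskip

(1) \emph{$(B,F)$ is $(s,s+5)$-thin.}

Let $P\subseteq V(B)$ be nonempty, and let $|P|+|Q|=s$. If $P$ contains a test vertex, then $P$ has at most $k\le s+1$ common neighbors. Otherwise $P$ has at most two common neighbors in $A\cup A'$. If a test vertex has $Q$ within its label, then $|P|\ge2$, and at most four test vertices are adjacent to all of $P$. The total is at most $6<s+5$.
\medskip

(2) \emph{Suppose that a coloring of $B$ with colors in $[q]$ respects $F$ and has defect $d$. Then $q=2s-1$, and some monochromatic path has $2d$ vertices.}

Let $C$ be the set of colors used on at least $\varepsilon n$ vertices of $A$, and define $C'$ in the same way for $A'$. Call a path \emph{good} if its vertices in $A$ have colors in $C$ and its vertices in $A'$ have colors in $C'$. At most $2q\varepsilon n<n/(d|\mathcal Q|^2)$ paths are not good, so there is a good path of every type. It follows that $C$ is not contained in any $Q\in\mathcal Q$. Thus $|C|\ge s$, and similarly $|C'|\ge s$.

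Suppose that $C$ contains $k$ colors, and let $R$ consist of the other $q-k=s-2$ colors of $[q]$. By Lemma~\ref{lem:random}(b), more than $dn$ test vertices with label $R$ have neighbors in $A$ of all these $k$ colors. Each of them has the same color as one of its neighbors. So some vertex of $A$ has more than $d$ neighbors of its own color, a contradiction. Hence $|C|\le k-1$, and similarly $|C'|\le k-1$.

We conclude that $k=s+1$, that is, $q=2s-1$, and that $|C|=|C'|=s$. There is therefore a color $\gamma\in C\cap C'$. Every vertex on a good path of type $(C\setminus\{\gamma\},C'\setminus\{\gamma\})$ has color $\gamma$. This proves (2).
\medskip

Let $W$ be the tower of width $qd+1$ with $B_j=B$ and $F_j(v)=F(v)\cap[j]$ for $0\le j\le q$. By (1) and Lemma~\ref{lem:tower}(a) and (c), it has no $K_{s,2s+5}$ subgraph and no odd $K_{2s+2}$ minor.

A coloring of $B$ with colors in $[j]$ that respects $F_j$ also respects $F$. So by Lemma~\ref{lem:tower}(d), in every $q$-coloring of $W$ with defect $d$, some copy of $B$ satisfies the hypothesis of (2) after the colors are renamed. For $q=2s-2$, there is thus no such coloring. For $q=2s-1$, every such coloring has a monochromatic component with more than $d$ vertices.
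\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
\subsection{Forbidding an even cycle}
Krivelevich and Sudakov~\cite{KS} also proved that, for fixed $k\ge2$, a graph of average degree $\delta$ with no cycle of length $2k$ has a minor of average degree $\Omega(\delta^{(k+1)/2})$. By Theorems~\ref{thm:kt} and~\ref{thm:transfer}, graphs with no odd $K_r$ minor and no cycle of length $2k$ therefore have chromatic number
\[O\bigl((r\sqrt{\log r})^{2/(k+1)}\bigr).\]

\subsection{Girth five}
With $s=t=2$, Theorems~\ref{thm:defect} and~\ref{thm:cluster} show that graphs of girth at least five with no odd $K_r$ minor are $3$-colorable with bounded defect and $4$-colorable with bounded clustering. The number $3$ is optimal for $r\ge5$.

To see this, let $B$ be the $1$-subdivision of $K_{p,p}$ with $p>2d$. Label the two sides of $K_{p,p}$ by $\{1\}$ and $\{2\}$, and give the subdivision vertices empty labels. A $2$-coloring that respects the labels has $p^2$ monochromatic edges, each incident with one of the $2p$ original vertices, so it does not have defect $d$.

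Form the tower with $q=2$ as in the proof of Theorem~\ref{thm:lower}. It has no odd $K_5$ minor and is not $2$-colorable with defect $d$. Each vertex has at most one neighbor of smaller level, and two vertices of one copy with nonempty labels are at distance at least two in that copy, and at least four if their labels are equal. So the tower has girth at least five.

\subsection{Forbidding a triangle}
Theorem~\ref{thm:transfer} gives nothing new for triangle-free graphs, because they include all bipartite graphs. We have not been able to decide whether Conjecture~\ref{con} holds for triangle-free graphs when $r$ is large.

\end{document}
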